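\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rbo}{\mathrm{RBO}}
\newcommand{\im}{\mathrm{im}}

\begin{document}

\title[Rota-Baxter operators and Newton's iteration]{Injective Rota-Baxter operators on the polynomial algebra, characters and Newton's iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a field of characteristic zero, every injective Rota-Baxter operator of weight zero on the polynomial algebra has the form $f\mapsto\int_a^x rf$. Zheng, Guo and Rosenkranz obtained this over the reals for monomial $r$, and Gubarev and Perepechko in general. We give short, self-contained proofs of both results. The image of the operator and the constants span an algebra with a natural character, and the lower limit $a$ is the value of this character on a Newton iterate.
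\end{abstract}

\subjclass[2020]{16W99, 17B38, 12H05}
\keywords{Rota-Baxter operator, integration, polynomial algebra, character, Newton's iteration}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:int}

The Rota-Baxter identity of weight zero is the rule of integration by parts, written without derivatives. Baxter~\cite{Ba} introduced identities of this kind for a problem in probability, and Rota~\cite{Ro} made them a subject of algebra and combinatorics. The monograph~\cite{Gu} describes the theory and its applications. Given this origin, one would like to know when the identity forces an operator to be an integral.

Zheng, Guo and Rosenkranz~\cite{ZGR} took up this question for the polynomial algebra $F[x]$ over a field of characteristic zero. They call the operators $f\mapsto\int_a^x rf$, with $a\in F$ and $r\in F[x]$, \emph{analytically modelled}. They first show that an injective Rota-Baxter operator $P$ obeys a \emph{differential law} $P(f)'=rf$~\cite[Thm.~4.1]{ZGR}, by means of L\"uroth's theorem and the extension of derivations to $F(x)$. Their main theorem~\cite[Thm.~4.9]{ZGR} states that $P$ is analytically modelled if $F=\RR$ and $r=x^k$. Its proof goes through the double product, a positivity lemma and the extraction of real roots.

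The case of arbitrary $r$, conjectured in~\cite{ZGR}, was settled for every $F$ by Gubarev and Perepechko~\cite[Thm.~3.8]{GP}. Theirs is the closest earlier work, and the only proof of the general result that we know. Taking the differential law from~\cite{ZGR}, they describe the operators by infinitely many quadratic equations in the numbers $P(x^n)(0)$ and eliminate all but finitely many unknowns. They then compare the solutions with a parametrized curve, whose Zariski closedness they derive from the completeness of the projective line. More recently, Gubarev~\cite{Gub} classified the injective operators of weight one.

In this paper we prove these weight zero results again, including the differential law, by elementary calculations with polynomials. The algebra $A=F\oplus\im(P)$ has a character $\chi$ with kernel $\im(P)$, and the task is to see that $\chi$ is evaluation at a point. If $x$ belonged to $A$, that point would be $\chi(x)$. In general $x\notin A$, but Newton's iteration produces a substitute $\xi\in A$ for $x$, and the point is $\chi(\xi)$. The argument needs neither elimination nor algebraic geometry, and the point lies in $F$ by construction.

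Several ingredients are borrowed. The algebra $A$, the observation that $1\notin\im(P)$ and the derivation inverse to $P$ occur in the proof of~\cite[Thm.~4.1]{ZGR}, and $\chi$ is a form of the associated measure of that paper. The iteration is the one Chevalley~\cite{Ch} used for the Jordan decomposition; see~\cite{CEZ,BR}. Our contribution is to use it to locate the lower limit of integration.

Section~\ref{sec:basis} introduces $A$ and $\chi$. In Section~\ref{sec:mono} we deduce the main theorem of~\cite{ZGR} in a few lines, over any field of characteristic zero. Section~\ref{sec:inj}, which does not depend on Section~\ref{sec:mono}, classifies all injective operators. No result of the cited papers is used in the proofs.

\section{Basic concepts and the associated character}\label{sec:basis}

\noindent{\bf Notation.} Throughout, $F$ is a field of characteristic zero and $\NN=\{0,1,2,\dots\}$. For $f,g\in F[x]$ we write $f'=\partial f$ for the derivative of $f$ and $f(g)$ for the result of substituting $g$ for $x$. A \emph{character} of a unitary $F$-algebra is a unitary $F$-algebra homomorphism to $F$.

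\begin{defn}
A linear map $P\colon F[x]\to F[x]$ is a {\bf Rota-Baxter operator} (of weight zero) if
\begin{equation}\label{eq:RB}
P(u)P(v)=P\big(uP(v)+P(u)v\big)\quad\text{for all }u,v\in F[x].
\end{equation}
For nonzero $r\in F[x]$, let $\rbo_r(F[x])$ be the set of Rota-Baxter operators that obey the {\bf differential law} $P(f)'=rf$ for all $f\in F[x]$.
\end{defn}

For $a\in F$, let $J_ar$ be the operator that sends $f$ to the antiderivative of $rf$ vanishing at $a$. When $P=J_ar$, the two sides of Eq.~\eqref{eq:RB} have the same derivative and both vanish at $a$. Hence $J_ar\in\rbo_r(F[x])$ for $r\neq0$. To obtain a converse we study the image of $P$.

\begin{lemma}\label{lem:char}
Let $P$ be a Rota-Baxter operator on $F[x]$. Then $1\notin\im(P)$, the space $A:=F\oplus\im(P)$ is a subalgebra of $F[x]$, and the projection $\chi\colon A\to F$ along $\im(P)$ is a character.
\end{lemma}

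\begin{proof}
If $P(u)=1$, then Eq.~\eqref{eq:RB} with $v=u$ reads $1=2$. So the sum is direct. For $g=b+P(u)$ and $h=c+P(v)$ with $b,c\in F$, Eq.~\eqref{eq:RB} gives
\begin{equation}\label{eq:prod}
gh=bc+P(uh+gv).
\end{equation}
Thus $gh\in A$ and $\chi(gh)=bc=\chi(g)\chi(h)$.
\end{proof}

We keep the notation $A$ and $\chi$ from now on. A differential law makes $A$ explicit.

\begin{lemma}\label{lem:eval}
Let $P\in\rbo_r(F[x])$. Then
\[
A=\{h\in F[x] : r\text{ divides }h'\}.
\]
If $a\in F$ satisfies $\chi(h)=h(a)$ for all $h\in A$, then $P=J_ar$.
\end{lemma}

\begin{proof}
We have $h'=rf$ if and only if $h-P(f)$ is constant, which gives the first claim. In the second, $P(f)$ is an antiderivative of $rf$ whose value at $a$ is $\chi(P(f))=0$.
\end{proof}

\section{Monomial differential laws on \texorpdfstring{$F[x]$}{F[x]}}\label{sec:mono}

When $r$ is a monomial, $A$ is spanned by monomials, and the lower limit is a ratio of two values of $\chi$. For $F=\RR$ the following is~\cite[Thm.~4.9]{ZGR}.

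\begin{theorem}\label{thm:mono}
For every $k\in\NN$ we have $\rbo_{x^k}(F[x])=\{J_ax^k : a\in F\}$.
\end{theorem}

\begin{proof}
Let $P\in\rbo_{x^k}(F[x])$ and put $m=k+1$. By Lemma~\ref{lem:eval} we have $A=F\oplus x^mF[x]$, and it suffices to find $a\in F$ such that $c_n:=\chi(x^n)$ equals $a^n$ for all $n\geq m$. Note that $c_{i+j}=c_ic_j$ for $i,j\geq m$.

If $c_m=0$, then $c_n^{\,m}=c_{mn}=c_m^{\,n}=0$, and we take $a=0$. Otherwise put $a=c_{m+1}/c_m$. From $c_{n+1}c_m=c_nc_{m+1}$ we get $c_{n+1}=ac_n$ for all $n\geq m$. Hence $c_nc_m=c_{m+n}=a^nc_m$, and so $c_n=a^n$.
\end{proof}

\section{The classification of injective operators on \texorpdfstring{$F[x]$}{F[x]}}\label{sec:inj}

We begin with the differential law~\cite[Thm.~4.1]{ZGR}. It follows from the textbook argument that a derivation which kills an element also kills everything algebraic over that element.

\begin{theorem}\label{thm:law}
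A Rota-Baxter operator $P$ on $F[x]$ is injective if and only if $P\in\rbo_r(F[x])$ for some nonzero $r\in F[x]$.
\end{theorem}

\begin{proof}
A law $P(f)'=rf$ with $r\neq0$ clearly makes $P$ injective. Conversely, let $P$ be injective. By Lemma~\ref{lem:char}, $p:=P(1)$ is not constant, so $r:=p'\neq0$. The linear map $D\colon A\to F[x]$ given by $D(c+P(f))=f$ is well defined, and it is a derivation by Eq.~\eqref{eq:prod}. So $E:=\partial-rD$ is a derivation from $A$ to $F[x]$. It kills $p$, and hence $F[p]$.

Let $h\in A$. Since $x$ is algebraic over $F(p)$, so is $h$. Choose a nonzero polynomial $\Phi(T)$ of least degree with coefficients in $F[p]$ and $\Phi(h)=0$. Its derivative $\Phi_T$ with respect to $T$ is nonzero and of smaller degree, so $\Phi_T(h)\neq0$. Now $0=E(\Phi(h))=\Phi_T(h)E(h)$ gives $E(h)=0$. For $h=P(f)$ this is the law $P(f)'=rf$.
\end{proof}

The next lemma provides the substitute for $x$. Its proof is Chevalley's version of Newton's iteration, combined with the chain rule.

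\begin{lemma}\label{lem:newton}
Let $s\in F[x]$ be nonzero and squarefree, and let $N\in\NN$. There is $\xi\in F[x]$ with $\xi\equiv x\pmod s$ and $s^N\mid\xi'$.
\end{lemma}

\begin{proof}
Write $us+vs'=1$ with $u,v\in F[x]$ and put $\nu=x-vs$. Then $\nu\equiv x$ and $\nu'=(u-v')s\equiv0$ modulo $s$. Define $\xi_0=x$ and $\xi_{j+1}=\nu(\xi_j)$. By induction $\xi_j\equiv x$, and hence $\nu'(\xi_j)\equiv\nu'\equiv0$ modulo $s$. So $\xi=\xi_N$ is as required, because
\[
\xi_N'=\nu'(\xi_{N-1})\cdots\nu'(\xi_1)\,\nu'(\xi_0).\qedhere
\]
\end{proof}

We can now treat an arbitrary differential law. This recovers~\cite[Thm.~3.8]{GP} and contains Theorem~\ref{thm:mono}.

\begin{theorem}\label{thm:main}
For every nonzero $r\in F[x]$ we have
\[
\rbo_r(F[x])=\{J_ar : a\in F\}.
\]
Consequently, the injective Rota-Baxter operators on $F[x]$ are exactly the operators $J_ar$ with $a\in F$ and $0\neq r\in F[x]$.
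\end{theorem}

\begin{proof}
Let $P\in\rbo_r(F[x])$ and put $w=P(1)\,r^2\neq0$. For every $f\in F[x]$, Lemma~\ref{lem:eval} gives $r^2f\in A$. Since $\chi(P(1))=0$, it follows that
\begin{equation}\label{eq:ideal}
wF[x]\subseteq\ker(\chi).
\end{equation}
Let $s$ be the product of the distinct monic irreducible factors of $w$, choose $N\geq1$ with $w\mid s^N$, and take $\xi$ from Lemma~\ref{lem:newton}. Then $r\mid\xi'$, so $\xi\in A$. Put $a:=\chi(\xi)\in F$.

Let $h\in A$. The polynomial $g:=h-h(\xi)$ lies in $A$, because $A$ is an algebra containing $\xi$. It is divisible by $s$, because $\xi\equiv x\pmod s$. Hence $w\mid g^N$, and $\chi(g)^N=0$ by Eq.~\eqref{eq:ideal}. Thus $\chi(g)=0$, that is,
\[
\chi(h)=\chi\big(h(\xi)\big)=h\big(\chi(\xi)\big)=h(a).
\]
By Lemma~\ref{lem:eval}, $P=J_ar$. The last assertion follows from Theorem~\ref{thm:law}.
\end{proof}

The proof gives the lower limit explicitly, as
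\[
a=\xi-P(\xi'/r).
\]
Unlike the formula in~\cite[Lemma~4.11]{ZGR}, this remains valid when $r(a)=0$. The proof also shows that $a$ is unique, as in~\cite[Lemma~4.3]{GP}. Indeed, if $P=J_br$ with $b\in F$, then $\chi$ is evaluation at $b$. Moreover $b$ is a root of $P(1)$, hence of $s$, and so $a=\chi(\xi)=\xi(b)=b$.

Finally, we recover the description in~\cite[Thm.~3.13]{ZGR} of the injective operators that preserve monomials. There the coefficients need only form a domain.

\begin{coro}\label{coro:mono}
Let $K$ be an integral domain containing $\QQ$, and let $P$ be an injective $K$-linear Rota-Baxter operator on $K[x]$ that sends each $x^n$ to a scalar multiple of a power of $x$. Then $P=cJ_0x^{k-1}$ for some $k\geq1$ and some nonzero $c\in K$.
\end{coro}

\begin{proof}
Extend $P$ linearly to $F[x]$, where $F$ is the fraction field of $K$. Clearing denominators shows that the extension is an injective Rota-Baxter operator, so $P=J_ar$ by Theorem~\ref{thm:main}. Write $P(1)=\beta x^k$ with $\beta\in K$. Then $r=k\beta x^{k-1}\neq0$, so $k\geq1$ and $\beta\neq0$. As $P(1)$ vanishes at $a$, we get $a=0$, and we take $c=k\beta$.
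\end{proof}

\end{document}
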